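\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Cu}{{\mathcal C}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\dd}{{\rm d}}
\newcommand{\alphag}{{\boldsymbol\alpha}}
\newcommand{\omegag}{{\boldsymbol\omega}}
\newcommand{\fb}{{\bf f}}
\newcommand{\gb}{{\bf g}}
\newcommand{\mb}{{\bf m}}
\newcommand{\xg}{{\bf x}}
\numberwithin{equation}{section}

\title[Bounded height through two determinants]{Bounded Height in Pencils through a Quotient of Two Determinants}
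\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounded height theorem of Amoroso, Masser and Zannier. It concerns a finitely generated constant-free subgroup of a torus over the function field of a curve, and says that, outside a set of parameters of bounded height, an element of the group specializes into a given subvariety only if it lies there identically. We also recover their sharp inequality for sums of $n$-th powers.

The proof writes a large power of the parameter as a quotient of two determinants and bounds both by the size of their entries. It needs no Siegel's Lemma, no descent and no reduction to groups of rank one. A numerical example illustrates the method.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F=\Qb(\Cu)$ is the function field of a smooth projective curve $\Cu$ over $\Qb$. We write $h$ for the absolute logarithmic Weil height, and also for a fixed height on $\Cu(\Qb)$ attached to a divisor of degree $1$. Our subject begins with a theorem of Bombieri, Masser and Zannier from 1999.

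\begin{theorem}[\cite{BMZ}]
\label{bmz}
Suppose that every constant in a finitely generated group $\Gamma\subset\F^*$ is a root of unity. Then the zeros of the functions $x-1$, for $x\in\Gamma\setminus\{1\}$, form a set of bounded height.
\end{theorem}

Amoroso, Masser and Zannier \cite{AMZ} replaced the equation $x=1$ by an arbitrary subvariety $V$ of $\Gm^r$ defined over $\F$. Fix finitely many equations for $V$. For all but finitely many $P\in\Cu(\Qb)$ they can be specialized at $P$, and they then define a variety $V_P$. A subgroup of $\Gm^r(\F)$ is called {\it constant-free} if its image under each non-trivial character $\Gm^r\to\Gm$ contains no constants other than roots of unity. The purpose of this paper is to give a simple proof of their main result.\footnote{Our references to \cite{AMZ} follow the arXiv version.}

\begin{theorem}[\cite{AMZ}, Theorem 1.2]
\label{spec}
Suppose that $\Gamma\subset\Gm^r(\F)$ is a finitely generated constant-free group and that $V\subseteq\Gm^r$ is a subvariety over $\F$. Then the set
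$$
\{P\in\Cu(\Qb)\;:\;\xg(P)\hbox{ is defined and belongs to $V_P$ for some }\xg\in\Gamma\setminus V\}
$$
has bounded height.
\end{theorem}

For instance, the roots of $t^n+(1-t)^n=1$, $n\geq2$, have bounded height, as Beukers \cite{Be} had shown, and so do the roots of
\begin{equation}
\label{denz}
t^n+(1-t)^n+(1+t)^n=1 .
\end{equation}

There is also a quantitative statement, in which the coefficients may vary. Here and below, subsums are understood to be non-empty. For a vector $\fb=(f_1,\ldots,f_r)$ of non-zero functions we put
$$
d(\fb)=-\sum_{R\in\Cu(\Qb)}\min_i\ord_R(f_i).
$$
This integer is positive unless all the ratios $f_i/f_j$ are constant.

\begin{theorem}[\cite{AMZ}, Theorems 1.4 and 4.1]
\label{powers}
Fix $r\geq2$ and $f_1,\ldots,f_r\in\F^*$ with $d=d(\fb)>0$. Suppose that $\alphag\in\PP^{r-1}(\Qb)$ and $P\in\Cu(\Qb)$ satisfy
$$
\alpha_1f_1(P)^n+\cdots+\alpha_rf_r(P)^n=0,
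$$
and that no proper subsum vanishes. If $n\geq T$, where $T$ is large enough in terms of $\fb$, then
\begin{equation}
\label{sharp}
h(P)\leq\Big(\frac{r-1}{d}+O(1/T)\Big)\frac{h(\alphag)}{n}+O(T^2),
\end{equation}
with implied constants depending only on $\fb$. In particular, for some $C=C(\fb)$ we have $h(P)\leq rh(\alphag)/n+C$ whenever $n\geq C$.
\end{theorem}

The factor $(r-1)/d$ is best possible (\cite{AMZ}, Remark 4.2). As in \cite{AMZ}, one consequence is that constants are harmless in rank one.

\begin{corollary}
\label{rankone}
If $V$ is defined over $\Qb$, the conclusion of Theorem~\ref{spec} holds for every finitely generated $\Gamma\subset\Gm^r(\F)$ of rank one. In particular, given an irreducible curve $X\subseteq\Gm^r$ over $\Qb$, the height is bounded on the union of the sets $X\cap[n]^{-1}V$, taken over the integers $n$ with $[n]X\not\subseteq V$.
\end{corollary}

We turn to the methods. Beukers used explicit Pad\'e approximants; see also \cite{Ma}, Chapter 17, and the recent paper \cite{Sh}. In \cite{AMZ} these are replaced by identities $\sum A_if_i^n=0$ supplied by an absolute Siegel Lemma. The identities are differentiated and specialized, with the help of a zero estimate, to give a small basis of the space orthogonal to $(f_1(P)^n,\ldots,f_r(P)^n)$. Since an identity may involve only some of the $f_i$, the construction has to be repeated in a combinatorial descent. Theorem~\ref{spec} is then reduced to Theorem~\ref{powers} by Dirichlet's approximation theorem. The sequel \cite{AMZ2}, on groups of finite rank, builds in part on that work. We know of no other proof of the general statements.

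Our argument is easiest to describe when the $f_i$ are polynomials in $t$. Let $\tau$ be a root of $G=\sum\alpha_if_i^n$, and put
$$
H=\frac{G}{t-\tau},\qquad \delta_k=\frac1{k!}\frac{\dd^k}{\dd t^k}.
$$
Being a factor of $G$, the polynomial $H$ has height at most $h(\alphag)+O(n)$, whatever $\tau$ is. Let $W$ be the span of the $t^j\delta_k(f_i^n)$ with $j<N$ and $k<K$; it depends neither on $\tau$ nor on $\alphag$. Modulo $W$, multiplication by $t^N$ transforms $\delta_0H,\ldots,\delta_{K-1}H$ by a triangular matrix with $\tau^N$ on the diagonal. If these $K$ polynomials are independent modulo $W$, it follows that
$$
\tau^{NK}=\Delta'/\Delta
$$
for two determinants $\Delta$, $\Delta'$ made of coefficients of the polynomials just mentioned. For $N,K=O(n)$ the trivial bound for a determinant gives
$$
NKh(\tau)\leq Kh(\alphag)+O(n^2).
$$
The independence is a question about degrees only. An $abc$-type inequality shows that it holds with $N$ and $K$ both proportional to $n$, and so $h(\tau)$ is bounded for fixed $\alphag$.

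It does not matter here that the terms of $G$ are $n$-th powers, so all ranks can be treated at once. Like the original proof, this one is effective.

\subsection{\tt Plan of the paper}
Section~\ref{remarks} contains a numerical example and some remarks, including our debts to earlier work. Nothing in it is needed later. Section~\ref{aux} gives two lemmas, one on degrees and one on division by $t-\tau$. In Section~\ref{proofpowers} we prove a uniform inequality, Theorem~\ref{uniform}, which implies Theorem~\ref{powers}. Theorem~\ref{spec} and Corollary~\ref{rankone} are deduced in Section~\ref{proofspec}.

\section{An application and further remarks}
\label{remarks}

\subsection{\tt A numerical example}
For the roots $\tau$ of \eqref{denz}, the bound $h(\tau)\leq856\log2$, due to Denz, is reported in \cite{AMZ}. As a test of the method we show that, for all $n\geq1$,
$$
h(\tau)\leq70\log2 .
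$$
The polynomial $G=t^n+(1-t)^n+(1+t)^n-1$ has non-negative integer coefficients with sum $2^n$, so $h(\tau)\leq n\log 2$. We may thus assume $n\geq56$ and $\tau\neq0,\pm1$. Put $H=G/(t-\tau)$, $K=\lfloor n/14\rfloor\geq4$ and $m=n-K$. Let $W$ be spanned by the $12K$ polynomials $t^jf^m$, where $0\leq j<3K$ and $f\in\{1,t,1-t,1+t\}$.

There is no non-trivial relation $\sum_fA_ff^m=0$ with polynomials $A_f$ of degree less than $4K$. Otherwise take a minimal linearly dependent set of non-zero terms, involving $p\leq 3$ non-constant $f$. The Wronskians obtained by omitting one member are non-zero and agree up to constant factors. They are divisible by $f^{m-2}$ for each $f$ involved, so $p(m-2)\leq(p-1)m+3(4K-1)$. This gives $m\leq12K+3$, whereas $m\geq13K$.

It follows that the generators of $W$ and $\delta_0H,\ldots,\delta_{K-1}H$ are linearly independent. Indeed a relation in which $\delta_kH$ is the highest derivative, once multiplied by $(t-\tau)^{k+1}$, takes the above form with $A_f(\tau)\neq0$. Let $\Delta\neq0$ be a maximal minor of the coefficient matrix of these $13K$ polynomials, and let $\Delta'$ be the same minor with $t^{2K}\delta_kH$ in place of $\delta_kH$. With $\delta_{-1}H=0$ we have
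$$
t^j\big((t-\tau)\delta_kH+\delta_{k-1}H\big)=t^j\delta_kG\in W\qquad(0\leq j<2K,\ 0\leq k<K),
$$
so row operations give $\Delta'=\tau^{2K^2}\Delta$.

Divide $G$ by $t-\tau$ starting from the lowest term if $|\tau|\geq1$, and from the highest otherwise. This bounds the coefficients of $H$ by $1$ at the finite places and by $2^n$ at the infinite ones. So $\Delta$ and $\Delta'$ are algebraic integers. At an infinite place, $6K$ of their rows have $\ell^1$-norm at most $1$, another $6K$ at most $2^n$, and the row of $\delta_kH$ at most $2^n\binom n{k+1}\leq4^n$. Hence $2K^2h(\tau)\leq8Kn\log2$, and it remains to note that $4n/K\leq70$.

\subsection{\tt Relation with earlier work}
From \cite{AMZ} we keep the use of divided derivatives, Wronskians and Eisenstein's theorem, and the passage to an equation without vanishing subsums. We use none of the results of that paper. Eisenstein's theorem is needed only in its qualitative form, at one fixed point.

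Dividing a function by a linear factor at an algebraic zero, without spoiling the arithmetic of its coefficients, is the first step in the transcendence proofs of Beukers, B\'ezivin and Robba \cite{BBR} and of Andr\'e \cite{An}. Lemma~\ref{division} is a version of this step. The replacement of Siegel's Lemma by a determinant is familiar from Laurent's work \cite{La}. Our determinants, however, are not shown to be small at any place; we use an exact formula for their quotient. Lemma~\ref{degrees} is a variant of the inequality of Brownawell and Masser \cite{BM} and Voloch \cite{Vo}. In its proof we handle subsums through the stabilizer of a subspace under coordinatewise multiplication, a device known in coding theory (see for example \cite{MZ}).

\subsection{\tt The rank one case}
The Addendum to Theorem 1.2 in \cite{AMZ} states the first part of Corollary~\ref{rankone} under the hypothesis that $\Gamma/(\Gamma\cap\Gm^r(\Qb))$ has rank one. Read literally, this is too general. Take $\Gamma=\langle(t,1),(1,2)\rangle$ and let $V$ be given by $x_1=x_2$. Then $(t,2^m)\in\Gamma\setminus V$ specializes into $V$ at $t=2^m$. The application in \cite{AMZ} is to a cyclic group and is not affected.

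\section{Notation and Auxiliary Results}
\label{aux}

\subsection{Functions and degrees}
Fix $r\geq2$ and $g_1,\ldots,g_s\in\F^*$. We say that a function has {\it length at most $n$} if it is a product of at most $n$ factors taken from $g_1^{\pm1},\ldots,g_s^{\pm1}$.

Write $\F=\Qb(t,y)$ with $t$ non-constant. Let $D$ be the polar divisor of $t$ and put $e=\deg D=[\F:\Qb(t)]$. Let $S$ be the finite set formed by the poles of $t$ and $y$ and by the zeros and poles of $g_1,\ldots,g_s$ and $\dd t$. The functions regular outside $S$ form a finitely generated $\Qb$-algebra $\Oc$, stable under the divided derivatives $\delta_k$. For a divisor $Z$, as usual, $L(Z)$ consists of $0$ and the $\phi\in\F^*$ with ${\rm div}(\phi)+Z\geq0$.

Put $E=\nu\sum_{R\in S}R$, where the positive integer $\nu$ is so large that $L(E)$ contains $t$, the $g_j^{\pm1}$ and $1,y,\ldots,y^{e-1}$, and that $\nu\geq1+\ord_R(\dd t)$ for $R\in S$. Then $\dd/\dd t$ lowers the order at a point of $S$ by at most $\nu$. Hence, for every unit $f$ of $\Oc$ and every divisor $Z$ supported on $S$,
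\begin{equation}
\label{deriv}
\delta_k\big(fL(Z)\big)\subseteq fL(Z+kE).
\end{equation}
Note also that $d(\fb)$ does not change when $\fb$ is multiplied by an element of $\F^*$, and that $d(\fb)\leq\deg Z$ if all the $f_i$ lie in $L(Z)$.

\begin{lemma}
\label{degrees}
Let $f_1,\ldots,f_r$ be units of $\Oc$, let $Z$ be a divisor supported on $S$, and let $z_i\in f_iL(Z)$. If $z_1+\cdots+z_r=0$ and no proper subsum is zero, then
$$
d(\fb)\leq(r-1)\deg(Z+rE).
$$
\end{lemma}

\begin{proof}
Let $\Rc$ be the space of $\xg\in\F^r$ such that $\sum_ix_i\delta_kz_i=0$ for $0\leq k<r$. It contains every linear relation with constant coefficients among the $z_i$. By the Wronskian criterion, the rank of the matrix $(\delta_kz_i)$ is the dimension of the $\Qb$-span of the $z_i$. So these constant relations span $\Rc$ over $\F$. Consider the vectors
\begin{equation}
\label{vectors}
\Big(c_1\frac{\delta_kz_1}{f_1},\ldots,c_r\frac{\delta_kz_r}{f_r}\Big),\qquad(c_1,\ldots,c_r)\in\Rc\cap\Qb^r,\quad0\leq k<r .
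\end{equation}
By \eqref{deriv} their entries lie in $L(Z+rE)$.

We claim that their orthogonal space in $\F^r$ is the line $\F\fb$. A vector $(\ell_1f_1,\ldots,\ell_rf_r)$ is orthogonal to all of them if and only if $\Rc$ is stable under coordinatewise multiplication by $(\ell_1,\ldots,\ell_r)$. This holds if the $\ell_i$ are all equal. Conversely, suppose that it holds. Since $(1,\ldots,1)\in\Rc$, we have $(p(\ell_1),\ldots,p(\ell_r))\in\Rc$, and so $\sum_ip(\ell_i)z_i=0$, for every $p\in\F[X]$. Choose $p$ equal to $1$ at $\ell_1$ and to $0$ at each $\ell_i\neq\ell_1$. Then the sum of the $z_i$ with $\ell_i=\ell_1$ is zero, so the $\ell_i$ are all equal. This proves the claim.

Thus $r-1$ of the vectors \eqref{vectors} are independent over $\F$. The signed maximal minors of the matrix they form are the coordinates of a non-zero multiple of $\fb$. These minors lie in $L((r-1)(Z+rE))$, and the lemma follows.
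\end{proof}

\subsection{Taylor coefficients and division}
Fix a point $Q\notin S$. After subtracting a constant from $t$, we may assume that $t$ is a local parameter at $Q$. Every $\phi\in\Oc$ then has an expansion $\sum_{m\geq0}\phi_mt^m$ at $Q$. We use Eisenstein's theorem, together with the convergence of algebraic power series (see \cite{BG}, Section 11.4, or \cite{Sc}): {\it for each such $\phi$ there is a positive integer $a$ such that, for all $m$, the number $a^{m+1}\phi_m$ is an algebraic integer and all conjugates of $\phi_m$ have modulus at most $a^{m+1}$.}

Choose one $a$ which serves for a finite set of generators of $\Oc$ containing $y$ and the $g_j^{\pm1}$. Let $|\cdot|_v$ be any absolute value on $\Qb$ extending a standard one on $\Q$. Put $b_v=\max(|2a|_v,|2a|_v^{-1})$ and
$$
\|\phi\|_v=
\begin{cases}
\sum_m|\phi_m|_v\,b_v^{-m}&\hbox{if $v$ is archimedean,}\\
\sup_m|\phi_m|_v\,b_v^{-m}&\hbox{otherwise.}
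\end{cases}
$$
This norm is submultiplicative, and it is at most $b_v$ on our generators. Hence it is finite on $\Oc$, and
\begin{equation}
\label{norm}
\|y^lf\|_v\leq b_v^{\,l+n}\qquad\hbox{if $l\geq0$ and $f$ has length at most $n$.}
\end{equation}
We have $b_v\geq1$ for all $v$, and $b_v\geq2$ for archimedean $v$. The sum of $\log b_v$ over the places of any number field, with the weights used to define $h$, equals $2\log(2a)$.

\begin{lemma}
\label{division}
Let $H\in\Oc$, $\tau\in\Qb$ and $G=(t-\tau)H$. Then $|H_m|_v\leq b_v^{m+1}\|G\|_v$ for all $m$ and $v$.
\end{lemma}

\begin{proof}
We have $G_j=H_{j-1}-\tau H_j$, with $H_{-1}=0$. According as $|\tau|_v\geq b_v^{-1}$ or $|\tau|_v<b_v^{-1}$, we use the telescoping sum
$$
H_m=-\sum_{j\leq m}G_j\tau^{j-m-1}\qquad\hbox{or}\qquad H_m=\sum_{j>m}G_j\tau^{j-m-1}.
$$
The second is valid $v$-adically, because $\|H\|_v<\infty$ forces $|H_j\tau^j|_v\to0$. In both cases $|\tau^{j-m-1}|_v\leq b_v^{m+1-j}$ in every term.
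\end{proof}

\section{Proof of Theorem~\ref{powers}}
\label{proofpowers}

All the results of the Introduction will come from the following inequality.

\begin{theorem}
\label{uniform}
There is $c\geq1$, depending only on $r$, on $g_1,\ldots,g_s$ and on the curve $\Cu$ with its height, for which the following holds. Let $n\geq1$, let $f_1,\ldots,f_r$ have length at most $n$, and let $\alphag\in\PP^{r-1}(\Qb)$. Suppose that $P\in\Cu(\Qb)$ satisfies $h(P)\geq c$ and
\begin{equation}
\label{equation}
\alpha_1f_1(P)+\cdots+\alpha_rf_r(P)=0,
\end{equation}
with no vanishing proper subsum. Then
\begin{equation}
\label{inequality}
\frac{d(\fb)}{r-1}\,h(P)\leq h(\alphag)+c\big(h(P)+n\,h(P)^{1/2}\big).
\end{equation}
\end{theorem}

\smallskip\noindent{\bf Deduction of Theorem~\ref{powers}.}\quad
Take the given functions as the $g_j$, and apply Theorem~\ref{uniform} to $(f_1^n,\ldots,f_r^n)$, noting that $d(f_1^n,\ldots,f_r^n)=nd$. Let $n\geq T\geq4c(r-1)$. We may assume $h(P)\geq T^2$. Then $h(P)+nh(P)^{1/2}\leq2nh(P)/T$, so that
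$$
\Big(\frac d{r-1}-\frac{2c}T\Big)h(P)\leq\frac{h(\alphag)}n .
$$
This gives \eqref{sharp}. The last assertion follows on fixing a large $T$.\qed

\medskip

The rest of this section proves Theorem~\ref{uniform}. Implied constants depend only on the choice of height and on the data fixed in Section~\ref{aux}.

\medskip\noindent{\bf The parameters.}\quad
Put $\tau=t(P)$. Since $f_i\in L(nE)$, we have $d(\fb)=O(n)$. N\'eron's theorem (\cite{HS}, Theorem B.5.9) gives $h(P)=h(\tau)/e+O(1+h(\tau)^{1/2})$. So, at the cost of changing $c$, we may suppose that $h(P)=h(\tau)/e$.

Let $K=\lceil n/h(P)^{1/2}\rceil$, so that $1\leq K\leq n$, and let $N$ be the largest integer with
\begin{equation}
\label{N}
eN+(2K+r)\deg E<\frac{d(\fb)}{r-1}.
\end{equation}
It suffices to prove that
\begin{equation}
\label{goal}
Nh(\tau)\leq h(\alphag)+O\big(h(\tau)+n^2/K\big).
\end{equation}
Indeed the left sides of \eqref{inequality} and \eqref{goal} differ by $O(Kh(P))$, and both $Kh(P)$ and $n^2/K$ are at most $h(P)+nh(P)^{1/2}$. As \eqref{goal} is trivial for $N\leq0$, we assume $N\geq1$. Note that $N=O(n)$.

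\medskip\noindent{\bf The function $H$ and the space $W$.}\quad
By taking $c$ large we exclude finitely many values of $\tau$. We may therefore assume that $t^{-1}(\tau)$ consists of $e$ points $P=P_1,\ldots,P_e$ outside $S$, and that the values $\eta_j=y(P_j)$ are distinct. These values are the roots of the minimal polynomial of $y$ over $\Qb(t)$, specialized at $\tau$, so $h(\eta_j)=O(h(\tau))$. Put
$$
u=\prod_{j=2}^e(y-\eta_j),\qquad G=u\sum_{i=1}^r\alpha_if_i,\qquad H=\frac G{t-\tau}.
$$
Then $u\in L(E)$ and $u(P)\neq0$. By \eqref{equation}, the function $G\in L((n+1)E)$ vanishes at all of $P_1,\ldots,P_e$. These are the zeros of $t-\tau$, and they are simple. Hence $H\in L((n+1)E)\subset\Oc$.

Let $W$ be the $\Qb$-vector space spanned by the functions
\begin{equation}
\label{generators}
t^j\delta_k(y^lf_i)\qquad(0\leq j<N,\quad0\leq k<K,\quad0\leq l<e,\quad1\leq i\leq r).
\end{equation}
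It contains $t^j\delta_kG$ for $0\leq j<N$ and $0\leq k<K$. By \eqref{deriv},
\begin{equation}
\label{W}
W\subseteq\sum_{i=1}^rf_iL(ND+KE).
\end{equation}

\begin{fact}
\label{triangular}
For $0\leq k<K$, the function $(t^N-\tau^N)\delta_kH$ lies in the span of $W$ and $\delta_0H,\ldots,\delta_{k-1}H$.
\end{fact}

\begin{proof}
Leibniz's rule gives $\delta_kG=(t-\tau)\delta_kH+\delta_{k-1}H$, where $\delta_{-1}H=0$. Hence
$$
t^{j+1}\delta_kH\equiv\tau\,t^j\delta_kH-t^j\delta_{k-1}H\pmod W\qquad(0\leq j<N,\ 0\leq k<K).
$$
By induction on $j\leq N$, each $t^j\delta_kH$ is congruent to $\tau^j\delta_kH$ plus a linear combination of $\delta_0H,\ldots,\delta_{k-1}H$.
\end{proof}

\begin{fact}
\label{independent}
The functions $\delta_0H,\ldots,\delta_{K-1}H$ are linearly independent over $\Qb$ modulo $W$.
\end{fact}

\begin{proof}
Otherwise, by \eqref{W}, there are $m<K$ and constants $c_0,\ldots,c_m$, with $c_m=1$, such that $\sum_kc_k\delta_kH=\sum_iw_i$ for some $w_i\in f_iL(ND+KE)$. The functions
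$$
z_i=(t-\tau)^{m+1}\bigg(\alpha_i\sum_{k=0}^mc_k\,\delta_k\Big(\frac{uf_i}{t-\tau}\Big)-w_i\bigg)
$$
then have sum zero. For $k\leq m$, Leibniz's rule gives
$$
(t-\tau)^{m+1}\delta_k\Big(\frac{uf_i}{t-\tau}\Big)=\sum_{j=0}^k(-1)^{k-j}(t-\tau)^{m-k+j}\,\delta_j(uf_i).
$$
Here $\delta_j(uf_i)\in f_iL(KE)$ by \eqref{deriv}, and the powers of $t-\tau$ with exponent between $0$ and $K$ lie in $L(KE)$. Therefore $z_i\in f_iL(ND+2KE)$.

At $P$ only the term with $k=m$ and $j=0$ survives, so
$$
z_i(P)=(-1)^mu(P)\,\alpha_if_i(P).
$$
By the hypothesis on \eqref{equation}, no proper subsum of $z_1+\cdots+z_r$ is zero. Lemma~\ref{degrees} with $Z=ND+2KE$ now contradicts \eqref{N}.
\end{proof}

\smallskip\noindent{\bf The two determinants.}\quad
Choose a basis of $W$ among the functions \eqref{generators}, and append $\delta_0H,\ldots,\delta_{K-1}H$. By Fact~\ref{independent} the resulting functions are linearly independent. They all lie in $L(ND+(n+K)E)$. Let $M=O(n)$ be the degree of this divisor. A non-zero function of this space vanishes at $Q$ to order at most $M$. So if we list the Taylor coefficients of orders $0,\ldots,M$ of each of our functions in a row, we obtain a matrix with independent rows.

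Let $\Delta\neq0$ be a maximal minor of this matrix. Let $\Delta'$ be the minor on the same columns after each $\delta_kH$ has been replaced by $t^N\delta_kH$. By Fact~\ref{triangular}, this replacement multiplies each of the last $K$ rows by $\tau^N$ and adds to it a combination of the preceding original rows. Hence
\begin{equation}
\label{quotient}
\Delta'=\tau^{NK}\Delta .
\end{equation}

It remains to bound the entries. Fix coordinates for $\alphag$, and for each $v$ put
$$
\lambda_v=\max_i|\alpha_i|_v\prod_{j=2}^e\max(1,|\eta_j|_v).
$$
By \eqref{norm} we have $\|G\|_v\leq b_v^{O(n)}\lambda_v$. Here and below the implied constants are independent of $v$. Every non-zero entry of $\Delta$ or $\Delta'$ has the form $\binom mk\phi_m$ with $m\leq M+K=O(n)$, where $\phi=H$ in the last $K$ rows and $\phi=y^lf_i$ in the others. Now $|\binom mk|_v\leq b_v^m$, while \eqref{norm} and Lemma~\ref{division} give
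$$
|(y^lf_i)_m|_v\leq b_v^{\,m+l+n}\leq b_v^{O(n)},\qquad|H_m|_v\leq b_v^{m+1}\|G\|_v\leq b_v^{O(n)}\lambda_v .
$$
Each determinant has order at most $M+1$, so its expansion has at most $(M+1)!\leq2^{(M+1)^2}$ terms. Consequently
$$
\max(|\Delta|_v,|\Delta'|_v)\leq b_v^{O(n^2)}\lambda_v^K .
$$
Take logarithms and form the weighted sum over the places of a number field containing $\Delta$, $\Delta'$, the $\alpha_i$ and the $\eta_j$. By \eqref{quotient} we obtain
$$
NKh(\tau)=h(\Delta:\Delta')\leq K\Big(h(\alphag)+\sum_{j=2}^eh(\eta_j)\Big)+O(n^2).
$$
Dividing by $K$ gives \eqref{goal}, and Theorem~\ref{uniform} is proved.\qed

\section{Proof of Theorem~\ref{spec}}
\label{proofspec}

Write the equations of $V$ as finite sums $\sum_\mb\theta_\mb{\bf X}^\mb=0$, with $\mb\in\Z^r$ and $\theta_\mb\in\F^*$. Take for $g_1,\ldots,g_s$ all the $\theta_\mb$ and the coordinates of a finite set of generators of $\Gamma$. Constants in this section depend only on $\Gamma$ and on these equations.

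Let $P\notin S$ and $\xg\in\Gamma\setminus V$ satisfy $\xg(P)\in V_P$. One of the sums $\sum_\mb\theta_\mb\xg^\mb$ is then a non-zero function which vanishes at $P$. Among its subsums with these two properties choose a shortest one, say
\begin{equation}
\label{shortest}
\theta_1\xg^{\mb_1}+\cdots+\theta_q\xg^{\mb_q}.
\end{equation}
We have $q\geq2$, since each term is a unit of $\Oc$. No proper subsum of \eqref{shortest} vanishes at $P$: otherwise the complementary subsum would vanish there too, and one of the two would be a non-zero function. There are finitely many possibilities for $q$, the $\theta_i$ and the $\mb_i$, so we may regard them as fixed. Put
$$
\gamma_i=\xg^{\mb_i-\mb_1},\qquad f_i=\theta_i\gamma_i,\qquad d=d(f_1,\ldots,f_q).
$$

We first check that the $f_i$ have length $O(d+1)$. This is clear for $f_1=\theta_1$. For $i\geq2$ let $\Gamma_i$ be the image of $\Gamma$ under the non-trivial character ${\bf X}^{\mb_i-\mb_1}$. As $\Gamma$ is constant-free, the kernel of ${\rm div}\colon\Gamma_i\to\Z^S$ is the finite torsion subgroup of $\Gamma_i$. Thus $2\deg\gamma=\sum_R|\ord_R\gamma|$ is given by a norm on the vector of exponents of $\gamma\in\Gamma_i$ with respect to a basis modulo torsion. All norms on a finite-dimensional real space are equivalent, so $\gamma$ has length $O(\deg\gamma+1)$. Finally $\deg\gamma_i\leq\deg(f_i/f_1)+O(1)\leq d+O(1)$.

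Now apply Theorem~\ref{uniform} to $f_1(P)+\cdots+f_q(P)=0$, with $q$ in place of $r$ and $\alphag=(1:\cdots:1)$. For some constant $c'\geq1$, either $h(P)\leq c'$ or
$$
d\,h(P)\leq c'\big(h(P)+(d+1)h(P)^{1/2}\big).
$$
If $d\geq2c'$, this gives $h(P)\leq16c'^2$. If $d<2c'$, the $f_i$ have bounded length. Then $P$ is a zero of one of finitely many non-zero functions $f_1+\cdots+f_q$, and so lies in a finite set. This proves Theorem~\ref{spec}.\qed

\medskip\noindent{\bf Proof of Corollary~\ref{rankone}.}\quad
We arrive at \eqref{shortest} as before, now with constant $\theta_i$. Write $\xg=\omegag\gb^n$, where $n\geq0$, $\omegag$ lies in the finite torsion subgroup of $\Gamma$, and $\gb$ is a fixed generator of $\Gamma$ modulo torsion or its inverse. Then \eqref{shortest} equals $\sum_i\alpha_if_i^n$, where now $\alpha_i=\theta_i\omegag^{\mb_i}$ and $f_i=\gb^{\mb_i}$ range over finite sets. Some ratio $f_i/f_j$ is non-constant, for otherwise this non-zero sum would be a unit of $\Oc$ and could not vanish at $P$. So Theorem~\ref{powers} bounds $h(P)$ for large $n$, and the remaining $n$ contribute finitely many points.

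For the second assertion, let $\Cu$ be the smooth projective model of $X$ and let $\Gamma$ be generated by the vector of coordinate functions.\qed

\end{document}
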